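\documentclass[10pt]{report}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\e}{{\mathbb S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations and conventions}
\newtheorem{const}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{\bf Compact foliations of Euclidean spaces\\ with a prescribed leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A foliation is called \textit{compact} if all its leaves are compact. We study which closed manifolds occur as leaves of smooth compact foliations of Euclidean spaces, a problem raised by Vogt for $3$-manifolds in $\EE^5$.

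For $k\geq 3$ and $n\geq 2k+1$ we obtain the complete answer: a closed connected $k$-submanifold of $\EE^n$ is such a leaf exactly when it is parallelizable. Thus every closed orientable $3$-manifold is a leaf of a compact foliation of $\EE^7$. The bound on $n$ is sharp for $\e^3$ and $\e^7$. In every codimension $\geq 2$ we solve the problem up to three dimensions: a compact leaf of any foliation of $\EE^n$ is a leaf of a compact foliation of $\EE^{n+3}$.

Both results rest on an extension theorem. A foliation with trivial tangent bundle and codimension $m\geq 4$ can be extended across any handle of index less than $m$ so that the old leaves are kept and all the new leaves are tori. The case of $\EE^5$ remains open.
\end{abstract}

\tableofcontents

\chapter{Introduction and description of results}

\section{Introduction}

By a theorem of Borel and Serre \cite{BS}, a Euclidean space cannot be fibred by compact connected manifolds of positive dimension. It can nevertheless be foliated by them. Vogt discovered this for circles in $\EE^3$ \cite{V1} and then in higher dimensions \cite{V2}. He asked which closed $3$-manifolds are leaves of such a foliation of $\EE^5$ (we quote the question from \cite{HP}). The general form of the problem is the following.

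\begin{question}\label{Q}
Which closed $k$-manifolds are leaves of a foliation of $\EE^n$ all of whose leaves are compact?
\end{question}

Hector and Peralta-Salas \cite{HP} solved the problem obtained by dropping the condition on the other leaves. They showed that a closed connected submanifold $L\subset\EE^n$ of codimension $q\geq 2$ is a leaf of some foliation if and only if it is \textit{weakly integrable (WI)}, that is, contained in a fibre of a submersion $\EE^n\to\EE^q$. They also determined the WI submanifolds. This gives necessary conditions for Question~\ref{Q}, and Vogt's question appears in their list of open problems. Their submersions come from the Phillips--Gromov h-principle, which says nothing about the fibres far from $L$.

It is not clear in advance that these necessary conditions are anywhere near sufficient. Suppose that $L$ is simply connected. By Reeb stability the nearby leaves are copies of $L$, and by \cite{BS} such copies cannot fill the space. So they must degenerate onto compact leaves of another type, and in such a way that the whole topology of $L$ dies in $\EE^n$. We show that this can always be arranged.

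\begin{notations}
(1) Manifolds, maps and foliations are of class $C^\infty$. The Euclidean space is $\EE^n$. The interior of a manifold with boundary $W$ is $W^\circ$. Corners are straightened in the usual way, which does not alter the interior.

(2) A foliation is \textit{compact} if all its leaves are compact. A $k$-dimensional foliation is \textit{framed} if it comes with $k$ pointwise independent tangent vector fields $X_1,\dots,X_k$.

(3) In dimension $n$, a \textit{$j$-handle} is $D^j\times D^{n-j}$, attached along $\e^{j-1}\times D^{n-j}$. A \textit{round $i$-handle} is $\e^1\times D^i\times D^{n-1-i}$, attached along $\e^1\times\e^{i-1}\times D^{n-1-i}$. We put $\e^{-1}=\emptyset$.
\end{notations}

\section{Most relevant results}

In large codimension the answer to Question~\ref{Q} is complete.

\medskip
\noindent\textbf{Theorem A}. \textit{Let $L\subset\EE^n$ be a closed connected $k$-submanifold, with $k\geq 3$ and $n\geq 2k+1$. The following conditions are equivalent:
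\begin{enumerate}
\item $L$ is a leaf of a compact foliation of $\EE^n$.
\item $L$ is parallelizable.
\end{enumerate}
The foliation can be chosen so that $L$ has an open saturated neighborhood $L\times\RR^{n-k}$ with the product foliation, and all the remaining leaves are tori.}

\medskip
\noindent\textbf{Corollary B}. \textit{A closed connected $3$-manifold is a leaf of a compact foliation of $\EE^7$ if and only if it is orientable. For $k\in\{3,7\}$, the sphere $\e^k$ is a leaf of a compact foliation of $\EE^n$ if and only if $n\geq 2k+1$.}

\medskip
In arbitrary codimension, making all the leaves compact costs at most three dimensions, however large the dimension of the leaves.

\medskip
\noindent\textbf{Theorem C}. \textit{Let $L\subset\EE^n$ be a closed connected submanifold of positive dimension and of codimension at least $2$. If $L$ is a leaf of some foliation of $\EE^n$, then $L\subset\EE^n\subset\EE^{n+3}$ is a leaf of a compact foliation of $\EE^{n+3}$.}

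\medskip
\noindent\textbf{Corollary D}. \textit{Let $L$ be a closed connected parallelizable manifold of dimension $k\geq 2$, $k\notin\{3,7\}$. Let $e\geq k+2$ be the least integer such that $L$ embeds in $\EE^e$ with trivial normal bundle. Then $L$ is a leaf of a compact foliation of $\EE^n$ for all $n\geq e+3$, and for no $n$ with $k+2\leq n<e$.}

\medskip
For example, $\e^3\times\e^3$ is a leaf of a compact foliation of $\EE^{11}$, and so are its higher-dimensional analogues $\e^{2a+1}\times\e^{2a+1}$ in codimension $5$.

The main tool is Theorem~\ref{T:handle}, which extends an arbitrary framed foliation across a handle by adding only toral leaves. Several ideas in its proof are borrowed. Leaves are made to spiral by a shear of unbounded slope. This is the mechanism of Reeb's example of an unstable compact foliation (see \cite{Re} and \cite[Section 1]{V3}) and of the later examples of Epstein and Vogt \cite{Ep,EV}. Ordinary handles are traded for round ones by a lemma of Asimov \cite{As}. Transversality is obtained from the compression theorem \cite{Gr,RS,EM}. What is added here is an induction on the dimension of the leaves which allows the given foliation to be arbitrary, and the reduction of Theorem C to foliations by curves.

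Our methods need codimension at least $4$. They do not decide Vogt's original case of $3$-manifolds in $\EE^5$, nor the case of $\EE^6$.

\section{Organization of the paper}

Chapter~\ref{Ch:gen} contains the general theory. Section~\ref{S:pre} recalls the tools, Section~\ref{S:normal} gives a normal form for a foliation near a round handle, and Section~\ref{S:ext} proves the extension theorem. Chapter~\ref{Ch:Euc} deals with Euclidean spaces: Theorem A is proved in Section~\ref{S:large} and Theorem C in Section~\ref{S:any}. Chapter~\ref{Ch:final} lists some open problems.

\chapter{General theory}\label{Ch:gen}

\section{Preliminary results}\label{S:pre}

\begin{definition}
Let $V$ and $V'$ carry framed foliations of dimension $k$. A \textit{toral extension} is an open embedding $\iota:V\to V'$ which maps each leaf onto a leaf, and such that every leaf outside $\iota(V)$ is a $k$-torus. When $V$ and $V'$ lie in a common manifold, $\iota$ is \textit{trivial on} a set $E$ if it is the identity on $E\cap V$ and the two frames agree there.
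\end{definition}

A composition of toral extensions is a toral extension. Note that the leaves of $V$ need not be compact.

We use the compression theorem in the following form.

\begin{theorem}[Gromov, Rourke--Sanderson]\label{T:comp}
Let $S\times\RR^r\subset Z$ be a product neighborhood of a submanifold $S=S\times\{0\}$, with coordinates $\xi$ on $\RR^r$. Let $T\subset S$ be a submanifold of positive codimension, possibly with boundary, which is closed in $Z$. Let $X_1,\dots,X_r$ be independent vector fields on $Z$. Assume that over $T$ this frame is homotopic to $(\partial_{\xi_1},\dots,\partial_{\xi_r})$ through $r$-frames of $TZ$.

Then, after moving the $X_a$ by an isotopy of $Z$ supported in a given neighborhood of $T$, the path $t\mapsto(x,t\xi)$, $0\leq t\leq1$, is an integral curve of $\sum\xi_aX_a$ for all $(x,\xi)$ near $T$.

If the two frames agree and the homotopy is constant near a closed set $T_0\subset T$, the support can be taken in a given neighborhood of the closure of $T\setminus T_0$. The statement also holds with parameters.
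\end{theorem}

Indeed, the theorem on directed embeddings (\cite[2.4.5]{Gr}, \cite{RS}, \cite[Sections 4.4 and 4.5]{EM}), in its relative and parametric forms, gives a $C^0$-small isotopy which makes $S$ transverse to the span of the $X_a$ near $T$, with the prescribed homotopy class of normal framing. Uniqueness of tubular neighborhoods gives the rest. For $r=1$ the conclusion is that $X_1=\partial_{\xi_1}$ near $T$. If the $X_a$ are tangent to a foliation, it implies that near $T$ the discs $\{x\}\times\RR^r$ lie in leaves.

The next lemma replaces a handle by a round handle. The price is a new handle, which can be put far away.

\begin{lemma}\label{L:asimov}
Let $W^+=W\cup h$, where $n=\dim W\geq5$ and $h$ is a $j$-handle with $j\leq n-2$. Let $E\subset W$ be a closed set disjoint from $h$, and let $K\subset(W^+)^\circ$ be compact. Put
$$
(i,j')=(0,2)\ \text{ if } j=0,\qquad (i,j')=(1,3)\ \text{ if } j=1,\qquad (i,j')=(j-1,j)\ \text{ if } j\geq2 .
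$$
Then one can attach to $W$, away from $E$, a round $i$-handle $R$ and then a $j'$-handle $h'$, so that there is a diffeomorphism $W\cup R\cup h'\to W^+$ which is the identity on $E$ and maps $h'$ into the complement of $K$.
\end{lemma}

\begin{proof}
Attach to $W^+$ a cancelling pair $h'',h'$ of indices $j'-1$ and $j'$ in a small boundary disc. Take this disc on $\partial h$ if $j=0$, and on $\partial W$ close to $h$ otherwise. The result is diffeomorphic to $W^+$ by a map which is the identity outside a small half-ball disjoint from $E\cup K$. It remains to see that $h$ and $h''$ together form a round $i$-handle. This is Asimov's lemma \cite{As}, and we recall the attaching maps.

Cutting $\e^1$ into two arcs splits a round $i$-handle into an $i$-handle and an $(i+1)$-handle. For $j=0$, $h\cup h''=\e^1\times D^{n-1}$. For $j=1$, attach $R$ along two small trivial circles, one at each foot of $h$. It splits into $h$ and a trivial $2$-handle. For $j\geq 2$, attach $R$ along the copy of $\e^1\times\e^{j-2}$ obtained from the attaching sphere of $h$ by a small trivial $0$-surgery. It splits into a trivial $(j-1)$-handle and $h$. All the isotopies involved take place near $h$, hence away from $E$.
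\end{proof}

\section{A normal form near a round handle}\label{S:normal}

\begin{const}\label{C:tube}
Let $W$ have dimension $n=k+m$ with $k\geq1$, and let $\cF$ be a framed $k$-dimensional foliation of $W^\circ$. No assumption is made on $\cF$ near $\partial W$. Let $R$ be a round $i$-handle attached to $W$, and let $E\subset W$ be a closed set disjoint from $R$.

(1) Put $P=\e^1\times\e^{i-1}$ and $d=n-1-i$. The attaching region has a neighborhood
$$
P\times\RR^d\times[0,\infty)\ni(p,\xi,y)
$$
in $W\setminus E$, in which it is the set $\{|\xi|\leq1,\ y=0\}$. We write $\theta$ for the $\e^1$-coordinate of $p$, and we set $\cT=\{|\xi|<3,\ 0<y<1\}$.

(2) We call $R$ \textit{admissible} in the two following cases:
$$
\text{(a) } i\leq m-2,\qquad\qquad \text{(b) } i=m-1 \text{ and } k\geq2 .
$$
\end{const}

\begin{proposition}\label{P:normal}
Let $R$ be admissible. After moving $\cF$ by a diffeomorphism of $W^\circ$ and changing its frame, both away from $E$, we have on $\cT$
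$$
X_a=\partial_{\xi_a}\ \ (2\leq a\leq k),\qquad
X_1=\begin{cases}\partial_{\xi_1}&\text{in case (a),}\\ -\partial_y+c(\xi_1,y)\,\partial_{\xi_1}&\text{in case (b),}\end{cases}
$$
for some function $c$.
\end{proposition}

\begin{proof}
For $i=0$ there is nothing to prove. Otherwise put $T=P\times\{0\}\times(0,2]$, a closed subset of $W^\circ$. We proceed in five steps.

(1) It is enough to obtain the normal form in some neighborhood of $T\cap\{y\leq 1\}$. Indeed, for a small positive function $\lambda$, the map $(p,\xi,y)\mapsto(p,\lambda(y)\xi,y)$ sends $\cT$ into that neighborhood, and it extends to a diffeomorphism of $W^\circ$ supported away from $E$. The pullback of the foliation is again of the stated form. The pullback of the frame differs from the stated one by a triangular matrix with positive diagonal, so it can be deformed to it.

We also note that for $r\leq k$ any two $r$-frames over $T$ are homotopic. This is because $\dim P\leq m-1$ and the Stiefel manifold of $r$-frames in $\RR^n$ is $(n-r-1)$-connected.

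(2) In case (a), apply Theorem~\ref{T:comp} to $X_1,\dots,X_k$ and $S=\{\xi_1=\dots=\xi_k=0\}$. This is possible because $\dim T=i+1<m=\dim S$. Near $T$ the leaves become the discs on which only $\xi_1,\dots,\xi_k$ vary. The frame is the coordinate frame along $S$, and we deform it to that frame near $T$. This settles case (a).

(3) In case (b) we have $d=k$ and $\dim T=m$. Apply Theorem~\ref{T:comp} to $X_2,\dots,X_k$ and the $(m+1)$-manifold $S=\{\xi_2=\dots=\xi_k=0\}$. Near $T$ the foliation becomes the product of $\RR^{k-1}$ with a foliation of $S$ by curves. These curves are directed by the projection $X$ of $X_1$, and we may take $(X,\partial_{\xi_2},\dots,\partial_{\xi_k})$ as frame.

The manifold $S$ has coordinates $(p,y,\xi_1)$, and the slices $P\times\{y\}\times\{0\}$ have codimension $2$ in it. For $0<y\leq3/2$ we parametrize a small neighborhood of each slice by
$$
e^0_y(p,u,z)=(p,\ y+\rho(y)u,\ \rho(y)z),\qquad (u,z)\in[-1,1]^2,
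$$
with $\rho$ small and positive. Over $T$ the fields $X$ and $\partial_{\xi_1}$ are homotopic, since $\dim P<m$. We apply Theorem~\ref{T:comp} to the slices, with $r=1$ and with $y$ as parameter, and then shrink the square. This deforms the family $e_y^0$, through embeddings with images near the respective slices, to a smooth family
$$
e_y:P\times[-1,1]^2\to S
$$
of embeddings which send the $z$-segments to positively oriented orbit segments of $X$.

(4) Next we make this family locally independent of $y$ along a zigzag. Let $\beta(u)\in[0,1]$ be equal to $0$ for $u\leq-1/4$ and to $1$ for $u\geq1/4$. Choose a smooth function $u_0(y)\in[-1/2,1/2]$ which oscillates rapidly, resting alternately at $1/2$ and at $-1/2$ during intervals of positive length. Choose smooth functions $a_-(y)$ and $a_+(y)$ such that $a_-$ varies only strictly inside the rests at $1/2$, and $a_+$ varies only strictly inside the rests at $-1/2$. If the oscillation is fast enough, $|a_\pm(y)-y|$ can be made smaller than any given positive continuous function of $y$. For $y$ in a neighborhood of $(0,1]$ put
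$$
f_y(p,u,z)=e_{(1-\beta(u))a_-(y)+\beta(u)a_+(y)}(p,u,z).
$$
When $a_\pm(y)$ are close enough to $y$, the $f_y$ are embeddings, and moving $a_\pm(y)$ linearly to $y$ deforms $f_y$ to $e_y$ through embeddings. Each $f_y$ sends $z$-segments into orbits of $X$. Moreover $\partial_yf_y=0$ near the set $\{u=u_0(y)\}$. Indeed, while $u_0$ moves both $a_\pm$ are constant, and while $u_0$ rests the only function that varies is the one whose coefficient vanishes near $u_0$.

(5) Let $\varepsilon(y)>0$ be very small, with $\varepsilon'>0$. For small $\xi$ define
$$
\Gamma(p,\xi,y)=\big(f_y(p,\,u_0(y)+\xi_1,\,\xi_2),\ \varepsilon(y),\ \xi_3,\dots,\xi_k\big)\in S\times\RR^{k-1}.
$$
This is an embedding, because $\varepsilon(y)$ determines $y$. The second leaf direction is used precisely for this. By step (4),
$$
\Gamma_*(\partial_y-u_0'\,\partial_{\xi_1})=\varepsilon'\,\partial_{\xi_2},\qquad \Gamma_*\partial_{\xi_2}\in\RR_{>0}\,X,\qquad \Gamma_*\partial_{\xi_a}=\partial_{\xi_a}\ \ (a\geq3).
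$$
After rescaling the first two vectors and rotating them by a right angle, the pullback of the frame is therefore $(-\partial_y+u_0'\partial_{\xi_1},\partial_{\xi_2},\dots,\partial_{\xi_k})$.

Deforming $f_y$ to $e^0_y$ and $u_0$ to $0$ is an isotopy from $\Gamma$ to
$$
(p,\xi,y)\mapsto(p,\ y+\rho\,\xi_1,\ \rho\,\xi_2,\ \varepsilon(y),\ \xi_3,\dots,\xi_k).
$$
This is a tubular neighborhood of the graph of $\varepsilon$ over $T$. Sliding the graph down to $T$ and rotating the $(\xi_1,\xi_2)$-plane by a right angle deforms it to the inclusion. The whole isotopy stays near $T$ and is proper as $y\to0$. By the isotopy extension theorem, $\Gamma$ agrees near $T\cap\{y\leq1\}$ with a diffeomorphism of $W^\circ$ supported away from $E$. Pulling $\cF$ back by it and using step (1) completes the proof.
\end{proof}

\section{Extending a foliation by tori}\label{S:ext}

The following is the main result of this chapter.

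\begin{theorem}\label{T:handle}
Let $m\geq4$ and $k\geq0$. Let $W$ be a $(k+m)$-manifold with boundary, and let $\cF$ be a framed $k$-dimensional foliation of $W^\circ$. Let $W^+=W\cup h$, where $h$ is a handle of index $j\leq m-1$, or of index $j=m$ if $k\geq2$. Let $E\subset W$ be a closed set disjoint from $h$.

Then $(W^+)^\circ$ carries a framed foliation for which there is a toral extension $W^\circ\to(W^+)^\circ$, trivial on $E$.
\end{theorem}

For $k=0$ the leaves are points and the inclusion will do. We argue by induction on $k$, with $m$ fixed. The inductive step begins with round handles.

\begin{lemma}\label{L:round}
Let $k\geq1$ and assume Theorem~\ref{T:handle} for foliations of dimension $k-1$. Then its conclusion holds in dimension $k$ with $h$ replaced by an admissible round handle $R$.
\end{lemma}

\begin{proof}
Put $\cF$ in the normal form of Proposition~\ref{P:normal}. We proceed in four steps.

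(1) Let $Q_0=\e^{i-1}\times\{|\xi|<3\}\times[0,1)$, so that $\cT=\e^1\times Q_0^\circ$. The fields $X_a$ do not involve $\theta$, and we also regard them as fields on $Q_0^\circ$. Write $R=\e^1\times h_0$, where $h_0$ is an $i$-handle attached to $Q_0$, and put $Q=Q_0\cup h_0$.

The fields $X_2,\dots,X_k$ define a framed foliation of $Q_0^\circ$ of dimension $k-1$ and codimension $m$, and $i\leq m-1$. By hypothesis there are a framed foliation $\cG$ of $Q^\circ$ and a toral extension $\kappa:Q_0^\circ\to Q^\circ$ which is trivial on
$$
E'=\{|\xi|\geq3/2\}\cup\{y\geq1/3\}.
$$
Put $A=\{|\xi|<2,\ 0<y<1/2\}\subset Q_0^\circ$ and $A'=Q^\circ\setminus(Q_0^\circ\setminus A)$. Since $\kappa$ is injective and fixes $E'$, we have $\kappa(A)\subset A'$. The set
$$
B:=A'\setminus\kappa(A)=Q^\circ\setminus\kappa(Q_0^\circ)
$$
is closed and is a union of leaves of $\cG$ which are $(k-1)$-tori.

(2) Let $(\beta_l)$ be a locally finite partition of unity on $(0,1)$ with compact supports. The field $\kappa_*(\beta_l(y)X_1)$ on $\kappa(A)$, extended by zero, is smooth on $A'$. Indeed it vanishes outside the image under $\kappa$ of a compact subset of $Q_0^\circ$. Choose $\varepsilon_l>0$ so small that
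$$
Y=\sum_l\varepsilon_l\,\kappa_*(\beta_lX_1)
$$
converges in the $C^\infty$ topology on $A'$, and define $\Lambda(y)>0$ by $1/\Lambda=\sum\varepsilon_l\beta_l$. Then $Y$ is smooth, it vanishes on $B$, and it equals $\kappa_*(X_1/\Lambda)$ on $\kappa(A)$.

(3) Put $\varphi=\xi_1\Lambda(y)$ in case (a) and $\varphi=\int_y^{1/2}\Lambda$ in case (b). In both cases
$$
X_1\varphi=\Lambda,\qquad X_a\varphi=0\quad(a\geq2).
$$
Let $\chi$ be a function on $Q_0^\circ$ equal to $1$ on $A$ and supported in $\{|\xi|\leq5/2,\ y\leq3/4\}$. Define an open embedding $\iota:W^\circ\to(W\cup R)^\circ$ by
$$
\iota(\theta,x)=\big(\theta+\chi(x)\varphi(x),\ \kappa(x)\big)\quad\text{on }\cT,
$$
and by the identity elsewhere. The complement of its image is $\e^1\times B$. On $\e^1\times\kappa(A)$ we have
$$
\iota_*X_1=\Lambda\,(\partial_\theta+Y),\qquad \iota_*X_a=\kappa_*X_a\quad(a\geq2),
$$
with $\Lambda$ evaluated at the preimage. So the tangent bundle of $\iota_*\cF$ is spanned there by $\partial_\theta+Y$ and $T\cG$.

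(4) The same formula defines a smooth $k$-plane field on all of $\e^1\times A'$. It is integrable on $\e^1\times\kappa(A)$ and on the interior of $\e^1\times B$, hence everywhere by continuity. Thus $\iota_*\cF$ extends to a foliation of $(W\cup R)^\circ$. Since $Y=0$ on $B$, the product of $\e^1$ with a leaf of $\cG$ in $B$ is a leaf, and it is a $k$-torus. In particular the image of $\iota$ is saturated.

On $\e^1\times A'$ we frame the foliation by $\partial_\theta+Y$ and the frame of $\cG$. Over $A\cap E'$ this agrees with $(\iota_*X_a)$ up to the positive factor $\Lambda$ in the first vector. Interpolating this factor gives a global frame, unchanged on $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:handle}]
Let $k\geq1$, and assume the theorem for $k-1$. We may replace $E$ by a closed neighborhood. If $j$ is an index allowed in the theorem, then the round handle of Lemma~\ref{L:asimov} is admissible, and $j'$ is again an allowed index. This is where $m\geq4$ is used. So Lemmas~\ref{L:asimov} and~\ref{L:round} can be applied alternately, without end.

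Put $Z=(W^+)^\circ$ and $V_0=W^\circ$. We obtain decompositions $W^+=W_l\cup h_l$, framed foliations $\cF_l$ of the open sets $V_l=W_l^\circ\subset Z$, and toral extensions $\iota_l:V_l\to V_{l+1}$. At each step we may require that $\iota_l$ be trivial on $E\cup K_l$, for any compact set $K_l\subset V_l$, and that $V_{l+1}$ contain any given compact subset of $Z$.

Make these choices so that the interiors of the $K_l$ increase and exhaust $Z$. Require also that, for each $a\leq l$, $K_l$ contain the image under $\iota_{l-1}\circ\dots\circ\iota_a$ of the $l$-th set of a fixed compact exhaustion of $V_a$.

Then the framed foliations $\cF_l$ are eventually constant on each compact subset of $Z$, and they define a framed foliation of $Z$. The maps $\iota_l\circ\dots\circ\iota_a$ are eventually constant on each compact subset of $V_a$, and they define foliated open embeddings $V_a\to Z$. These embeddings are compatible with the $\iota_l$, and their images cover $Z$. Hence $Z$ is the direct limit of the foliated manifolds $V_l$. Each $\iota_l$ maps leaves onto leaves, so every leaf of $Z$ is the image of a leaf of some $V_l$. It is therefore a leaf of $V_0$ or a torus. The embedding $V_0\to Z$ is the required extension.
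\end{proof}

\chapter{Compact foliations of Euclidean spaces}\label{Ch:Euc}

\section{Prescribed leaves in dimension $n\geq2k+1$}\label{S:large}

\begin{proof}[Proof of Theorem A]
The tangent bundle of a foliation of $\EE^n$ is trivial, so $1\Rightarrow2$.

Conversely let $L$ be parallelizable, and put $m=n-k\geq k+1\geq4$. By Whitney's theorem \cite{Wh}, $L$ embeds in $\e^{n-1}$. By Wu's theorem \cite{Wu}, any two embeddings of the closed connected manifold $L$ in $\EE^n$ are isotopic, as $k\geq 2$ and $n\geq2k+1$. So we may assume that, in polar coordinates, $L=L_0\times\{2\}$ with $L_0\subset\e^{n-1}$. Let $\nu$ be a closed tubular neighborhood of $L_0$ in $\e^{n-1}$, and consider
$$
N=\nu\times[3/2,5/2],\qquad M=D^n\cup\big(\nu\times[1,3/2]\big)\cup N .
$$
The normal bundle of $L$ is stably trivial of rank greater than $k$, hence trivial. Thus $N^\circ\cong L\times\RR^m$, and its product foliation can be framed.

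The manifold $M$ is obtained from $N$ by adding the $0$-handle $D^n$ and then one $(l+1)$-handle for each $l$-handle of $L$. All these indices are at most $k+1\leq m$. Apply Theorem~\ref{T:handle} to each handle in turn, with $E$ a compact neighborhood of $L$ in $N^\circ$. We get a toral extension $N^\circ\to M^\circ$ which is the identity near $L$. Finally $M^\circ$ is star-shaped, and a radial diffeomorphism which is the identity near $L$ maps it onto $\EE^n$.
\end{proof}

Corollary B follows. Closed orientable $3$-manifolds and $\e^7$ are parallelizable, and for $k\in\{3,7\}$ and $n\leq2k$ the sphere $\e^k$ is not a leaf of any foliation of $\EE^n$ \cite[Corollary G]{HP}.

\section{Prescribed leaves in arbitrary codimension}\label{S:any}

When the codimension is small, the handles which kill the topology of $L$ have too large an index for Theorem~\ref{T:handle}. We shall use instead products $G\times h$, where $G$ is a closed $(k-1)$-manifold contained in a leaf and $h$ is a handle of small index. Only the case of foliations by curves of Theorem~\ref{T:handle} will be needed.

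\subsection{A plug}

\begin{lemma}\label{L:plug}
Let $b\geq3$. Let $H\subset\RR^b$ be a handle of any index attached to a closed domain $\bar O\subset\RR^b$ with interior $O$. Let $O'$ be the interior of $\bar O\cup H$, and $N$ a bounded open neighborhood of $H$. In $\RR^b\times\RR^2$, with coordinates $(x,z,w)$, put
$$
Z_0=(O\cap N)\times(-3,3)^2,\qquad Z=Z_0\cup\big((O'\cap N)\times(-1,1)^2\big).
$$
Call the foliation by $z$-lines vertical. Then there are a foliation $\cL$ of $Z$ by curves and a toral extension $\iota$ from the vertical foliation of $Z_0$ to $\cL$ such that:
\begin{enumerate}
\item Outside $N'\times(-2,2)^2$, for some open set $N'\Subset N$, $\iota$ is the identity and $\cL$ is vertical.
\item $\cL$ is vertical on $(O'\cap N)\times[-1/2,1/2]^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose open sets $H\subset N_1\Subset N_2\Subset N'\Subset N$. Apply Theorem~\ref{T:handle} with $k=1$ and $m=b+1$ to the handle $H\times[-1,1]^2$ attached to $(\bar O\cap N)\times(-3,3)^2$. Its index is at most $b=m-1$. We obtain $\cL$, directed by a field $X$, and $\iota$. Both are trivial outside $N_1\times(-2,2)^2$.

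The submanifold $T=(O'\cap N)\times\{0\}$ is closed in $Z$ and has dimension $b$. Over $T$ the fields $X$ and $\partial_z$ are homotopic relative to the part where $x\notin N_1$, because $\e^{b+1}$ is $b$-connected. By Theorem~\ref{T:comp}, a diffeomorphism supported in $N_2\times(-1,1)^2$ makes $\cL$ vertical near $T$.

Choose $\lambda:O'\cap N\to(0,1]$ equal to $1$ near the complement of $N'$, and so small over $N_2$ that $\cL$ is vertical wherever $|z|,|w|\leq\lambda(x)/2$. Pull back by a diffeomorphism of $Z$ supported in $N'\times(-1,1)^2$ and equal to $(x,\lambda z,\lambda w)$ for $|z|,|w|\leq1/2$. This gives property 2. We compose $\iota$ with the same changes, and property 1 is preserved.
\end{proof}

\subsection{A contractible manifold whose fibres are products}

From now on $L\subset\EE^n$ is as in Theorem C, with dimension $k$ and codimension $q\geq2$. By \cite{HP}, $L$ is WI, so it is a component of a fibre of a submersion $\Phi:\EE^n\to\RR^q$. It has a neighborhood $U\cong L\times\RR^q$ in which the fibres of $\Phi$ are the sets $L\times\{\xi\}$.

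\begin{const}\label{C:omega}
(1) The submersions $x\mapsto\lambda^{-1}(\Phi(\lambda x)-\Phi(0))+\lambda\Phi(0)$, $0\leq\lambda\leq1$, join a linear map to $\Phi$. So there is a smooth family of submersions $\Phi_s$, $s\in\RR$, equal to $\Phi$ for $s\leq0$ and linear for $s\geq1$. Put $p=q+1$ and
$$
\Psi:\EE^n\times\RR\to\RR^p,\qquad \Psi(x,s)=(\Phi_s(x),s).
$$
This is a submersion. We also write $s$ for the last coordinate of $\RR^p$.

(2) The bundle $\ker d\Psi$ is trivial, so there is a smooth family of nowhere vanishing fields $X_s$ tangent to the fibres of $\Phi_s$. Along $L$, the field $X_0$ is tangent to $L$ and $\partial_{\xi_1}$ is not. Hence they are homotopic, and so are $X_s$ and $\partial_{\xi_1}$. Apply Theorem~\ref{T:comp} in $U$, with $T=L$, $S=\{\xi_1=0\}$ and parameter $s\in[0,1]$. We get a smooth family of embeddings
$$
f_s:L\times(-\varepsilon,\varepsilon)^q\to U,
$$
isotopic to the inclusion, which send the $\xi_1$-lines to orbits of $X_s$. Let $\Sigma_s$ be the image of $f_s$.

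(3) Define open subsets of $\EE^{n+1}$ by
$$
\Omega_-=U\times(-\infty,0),\qquad
\Omega=\Omega_-\ \cup\bigcup_{0\leq s\leq1}\big(\Sigma_s\times\{s\}\big)\ \cup\ \big(\EE^n\times(1,\infty)\big).
$$
Up to homotopy, $\Omega$ is the double mapping cylinder of $U\leftarrow\Sigma_0\to\EE^n$. The first map is a homotopy equivalence, so $\Omega$ is contractible.

(4) We now restrict $\Psi$ to $\Omega$. Its non-empty fibres over $\{s<0\}$ are copies of $L$. Each fibre over $\{s\geq0\}$ is diffeomorphic to $F\times\RR$ for some $(k-1)$-manifold $F$ without boundary. For $s>1$ it is an affine space, and for $0\leq s\leq1$ the submersion $\Phi_s\circ f_s$ does not depend on $\xi_1$.
\end{const}

A \textit{chart} over an open set $B\subset\RR^p$ will be an open embedding $e:G\times(-3,3)\times B\to\Omega$ such that $\Psi\circ e$ is the projection to $B$. Here $G$ is a closed $(k-1)$-manifold, possibly disconnected or empty. We write $z$ for the coordinate on $(-3,3)$.

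\begin{lemma}\label{L:charts}
There are compact sets $C_0\subset C_1\subset\cdots$ whose interiors exhaust $\Omega$, and numbers $\delta_a>0$, with the following property. Every compact subset of $\{s\geq0\}$ of diameter at most $\delta_a$ has a neighborhood $B$ and a chart $e$ over $B$ such that
$$
C_a\cap\Psi^{-1}(B)\subset e(\{|z|<1/100\}),\qquad \operatorname{im}e\subset C_{a+1}.
$$
We call $e$ a chart of level $a$.
\end{lemma}

\begin{proof}
First, a compact set $C\subset F\times\RR$ lies in an open subset diffeomorphic to $G\times\RR$ with $G$ closed. To see this, choose compact domains $F''\subset(F')^\circ\subset F$ with $C\subset F''\times\RR$, and let $G$ be the boundary of $F'\times[0,1]$ with its corners rounded. A tubular neighborhood of $G$ contains $F''\times(-\eta,\eta)$ for small $\eta$. Stretching the $\RR$-factor makes it contain $C$. We can reparametrize it so that $C\subset G\times(-1/100,1/100)$.

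Now let $C_a$ be given, and apply this to its intersection with the fibre over a point of $\{s\geq 0\}$. A submersion is a product near a compact subset of a fibre. So we get a chart with relatively compact image over a neighborhood $B$ of that point. Since $C_a$ is compact, the first inclusion holds if $B$ is small. Finitely many such sets $B$, together with the complement of $\Psi(C_a)$, over which we take $G=\emptyset$, cover $\{s\geq0\}$. Take for $\delta_a$ a Lebesgue number of this cover, and for $C_{a+1}$ a large compact set containing the images of these charts.
\end{proof}

\subsection{Assembling the foliation}

We work in $\Omega\times\RR^2\subset\EE^{n+3}$, with extra coordinates $t$ and $w$. Let $\cS$ be the foliation of this manifold by the components of the fibres of $\Psi\times\mathrm{id}$. Put $b=p+1$. We say that a point $(\omega,t,w)$ lies \textit{over} $(\Psi(\omega),t)\in\RR^b$.

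\begin{const}\label{C:cells}
(1) For each integer $i\geq0$, divide $\{s\geq0\}\subset\RR^p$ into the cubes of a lattice, each lattice refining the preceding one. To each $j$-dimensional cube $\sigma$ of the $i$-th lattice assign a chart $e_\sigma$ of level $i(p+1)+p-j$ over a neighborhood $B_\sigma$ of $\sigma$. Lemma~\ref{L:charts} allows this if the lattices are fine enough. The level increases when we pass to a face of $\sigma$ or to a cube of a later lattice.

(2) The sets $\sigma\times\{i\}$ and $\sigma\times[i,i+1]$, with $\sigma$ in the $i$-th lattice, are the cells of a decomposition of $\{s\geq0,\ t\geq0\}\subset\RR^b$. We discard the cells contained in $\{s=0\}$. A \textit{face} of a cell will mean a remaining cell contained in its boundary.

In order of increasing dimension, thicken the cells $\tau$ to handles $H_\tau$ attached to $\{s\leq0\}$. Let $O_{-1}=\{s<0\}$, and let $O_j$ be the interior of the union of $\{s\leq0\}$ with the handles of index at most $j$. Taking each handle much thinner than those of its faces, we find a locally finite family of bounded open neighborhoods $N_\tau$ of the $H_\tau$. We require that $N_\tau\subset(B_\sigma\times\RR)\cap\{s>-1\}$, and that two distinct sets $N_\tau$ and $N_\rho$ meet only if one cell is a face of the other.

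(3) Let $\tau$ be $\sigma\times\{i\}$ or $\sigma\times[i,i+1]$, and put $\mu_\tau=1$ or $\mu_\tau=1/10$ respectively. Let $G_\tau$ be the closed manifold of the chart $e_\sigma$. Define
$$
c_\tau:G_\tau\times N_\tau\times(-3,3)^2\to\Omega\times\RR^2,\qquad
c_\tau(g,(v,t),z,w)=\big(e_\sigma(g,\mu_\tau z,v),\ t,\ 10^{-\dim\tau}w\big).
$$
The pullback of $\cS$ by $c_\tau$ is the product of $G_\tau$ with the vertical foliation. These maps are nested:
\begin{quote}
$(*)$ If $\rho$ is a face of $\tau$, the part of $\operatorname{im}c_\tau$ over $N_\rho$ is contained in $c_\rho(\{|z|,|w|\leq1/2\})$.
\end{quote}
For $w$ this is clear. For $z$, if $\tau=\sigma\times[i,i+1]$ and $\rho=\sigma\times\{i\}$, it holds because $3/10<1/2$. In all other cases the chart of $\rho$ has a higher level than that of $\tau$, and it follows from Lemma~\ref{L:charts}.

(4) For a $j$-cell $\tau$, let $Z_{0,\tau}\subset Z_\tau$ be the sets of Lemma~\ref{L:plug} for $H=H_\tau$, $N=N_\tau$ and $O=O_{j-1}$. Define open sets
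$$
V_{-1}=\Omega_-\times\RR^2,\qquad V_j=V_{j-1}\cup\bigcup_{\dim\tau=j}c_\tau(G_\tau\times Z_\tau),\qquad V=V_b .
$$
The set $V_j$ lies over $O_j$.
\end{const}

\begin{proposition}\label{P:fol}
The manifold $V$ has a compact foliation of dimension $k$ which agrees with $\cS$ on $\{s<-1\}$.
\end{proposition}

\begin{proof}
We construct compact foliations $\cF_j$ of $V_j$, starting with $\cF_{-1}=\cS$, whose leaves are copies of $L$. They will agree with $\cS$ at every point which lies in none of the sets
$$
\operatorname{im}c_\rho\setminus c_\rho(\{|z|,|w|\leq1/2\}),\qquad\dim\rho\leq j .
$$

Let $\tau$ be a $j$-cell, and take a point of $\operatorname{im}c_\tau$ over $x\in O_{j-1}$. If $x\in O_{-1}$, the point is in $V_{-1}$. Otherwise $x\in N_\rho\cap O_{\dim\rho}$ for some face $\rho$ of $\tau$, and the point is in $V_{j-1}$ by $(*)$. Again by $(*)$, it lies in none of the exceptional sets of the cells of lower dimension. Therefore
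$$
V_{j-1}\cap\operatorname{im}c_\tau=c_\tau(G_\tau\times Z_{0,\tau}),
$$
and $\cF_{j-1}=\cS$ on this set.

Let $\cL_\tau$ and $\iota_\tau$ be given by Lemma~\ref{L:plug}. On $c_\tau(G_\tau\times Z_\tau)$ we define $\cF_j$ as the product of $G_\tau$ with $\cL_\tau$, and elsewhere we keep $\cF_{j-1}$. The images of the $c_\tau$ for the various $j$-cells are disjoint and locally finite. So by property 1 of the lemma $\cF_j$ is a smooth foliation. By property 2 it agrees with $\cS$ where required.

The maps $\mathrm{id}\times\iota_\tau$, extended by the identity, define an open embedding $V_{j-1}\to V_j$ which carries $\cF_{j-1}$ to $\cF_j$. The image of a leaf is a closed connected integral manifold, hence a leaf. The complement of the image is a union of leaves of the form $G'\times\e^1$, with $G'$ a component of some $G_\tau$. Thus $\cF_j$ is compact. The process ends with $j=b$, and nothing is changed over $\{s<-1\}$.
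\end{proof}

\begin{proposition}\label{P:euclid}
The manifold $V$ is diffeomorphic to $\EE^{n+3}$. For every compact set $C\subset\Omega$, it contains $C\times\{(t,0)\}$ for all large $t$.
\end{proposition}

\begin{proof}
Put $V'=V\cap\{w=0\}$. The open set $V$ is a union of $w$-intervals centred on $V'$, so $V\cong V'\times\RR$. By Stallings' theorem \cite{St}, the product of $\RR$ with a contractible open manifold is diffeomorphic to a Euclidean space when its dimension is at least $5$. So for the first claim we need only show that $V'$ is contractible.

Let $Y\subset V'$ be the union of $\Omega_-\times\RR$ and of the sets
$$
\big\{\,(e_\sigma(g,\mu_\tau z,v),\,t)\ :\ g\in G_\tau,\ |z|\leq1/2,\ (v,t)\in\tau\,\big\}.
$$
Filter $Y$ and $V'$ by the dimension of the cells. Up to contractible factors, at the $j$-th stage both are enlarged by attaching the spaces $G_\tau\times D^j$ along the same maps of $G_\tau\times\e^{j-1}$. These maps land in the preceding stage by $(*)$; the part of $\partial\tau$ in $\{s=0\}$ is pushed slightly into $\{s<0\}$, where the chart is still defined. By induction, $Y\to V'$ is a weak homotopy equivalence.

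For $i\geq 0$, let $Y_i\subset\Omega$ be the union of $\Omega_-$ and of the sets $e_\sigma(G\times[-1/2,1/2]\times\sigma)$, where $\sigma$ runs over the cubes of the $i$-th lattice not contained in $\{s=0\}$. Define $Y_i^-$ in the same way with the interval $[-1/20,1/20]$. The same induction over cubes shows that $Y_i^-\to Y_i$ is a weak homotopy equivalence. By the choice of levels,
$$
C_{i(p+1)}\subset Y_i^-\subset Y_i\subset Y_{i+1}^- .
$$
Now
$$
Y=(\Omega_-\times\RR)\ \cup\ \bigcup_{i\geq0}\big(Y_i\times\{i\}\big)\ \cup\ \bigcup_{i\geq0}\big(Y_i^-\times[i,i+1]\big).
$$
So $Y$ has the weak homotopy type of the mapping telescope of $Y_0\subset Y_1\subset\cdots$. Every compact subset of $\Omega$ lies in some $Y_i$, so this is the weak homotopy type of $\Omega$, which is contractible. The second claim follows from the last two displayed formulas.
\end{proof}

\begin{proof}[Proof of Theorem C]
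By Propositions~\ref{P:fol} and~\ref{P:euclid}, $L\times\{(-2,0,0)\}$ is a leaf of a compact foliation of $V\cong\EE^{n+3}$. It remains to identify its isotopy class.

Following the embeddings $f_s$, the submanifold $L\times\{-2\}$ is isotopic in $\Omega$ to $L\times\{2\}$. Let $C\subset\Omega$ be a compact set containing this isotopy and an $(n+1)$-ball around $L\times\{2\}$. Move the leaf inside $\Omega_-\times\RR^2$ to a large height $t$, and perform the isotopy in $C\times\{(t,0)\}\subset V$. We reach $L\times\{(2,t,0)\}$, which lies in the interior of a closed $(n+3)$-ball contained in $V$. By the disc theorem, the diffeomorphism $V\to\EE^{n+3}$ can be chosen to be the identity on this ball. The leaf is then isotopic to the given $L\subset\EE^{n+3}$, and an ambient isotopy finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary D]
For $k\notin\{3,7\}$ and $n\geq k+2$, a closed connected parallelizable $k$-submanifold of $\EE^n$ is a leaf of a foliation if and only if its normal bundle is trivial \cite[Theorems C and F]{HP}. This excludes $k+2\leq n<e$. Theorem C, applied in $\EE^{n-3}$, gives all $n\geq e+3$.
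\end{proof}

\chapter{Final remarks}\label{Ch:final}

\section{Open problems}

The three extra coordinates in Theorem C have separate roles. The coordinate $s$ carries $L$ from its tubular neighborhood to a linear foliation. The coordinate $t$ lets the hypersurfaces $G$ exhaust the fibres. The coordinate $w$ gives room for the compression theorem. We do not know whether any of them is necessary.

\begin{problem}
Is there an integer $m_0$ such that every closed connected WI submanifold of $\EE^n$ of codimension at least $m_0$ is a leaf of a compact foliation of $\EE^n$ itself?
\end{problem}

\begin{problem}
By \cite{HP}, a closed orientable $3$-manifold which is a leaf in $\EE^5$ or $\EE^6$ has even semicharacteristic. Is this condition sufficient for it to be a leaf of a compact foliation of $\EE^6$? Is it sufficient in $\EE^5$, the case asked by Vogt? On closed manifolds, compact foliations of codimension $2$ are much more rigid than those of higher codimension \cite{Ep,EMS,EV}, so the two answers may differ.
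\end{problem}

\begin{problem}
The field $Y$ in Lemma~\ref{L:round} is flat along the new leaves, so our foliations are not real analytic. Does Theorem A hold for real analytic foliations?
\end{problem}

\end{document}
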